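# Relative decidability by relabelling: short proofs of the Chubb–Miller–Solomon theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chubb, Miller and Solomon proved that a c.e. theory is model complete exactly when one algorithm computes the elementary diagram of each of its models from the atomic diagram. They also proved that if every copy of a structure computes its own elementary diagram, then one algorithm works for all copies once finitely many constants are named. We derive both theorems directly from the fact that a halting computation asks only finitely many oracle questions. For the second theorem, the uniform algorithm runs one of the given machines on finite relabellings of its input and returns the first answer. Neither proof uses a forcing relation or translates computations into formulas.

## 1. The theorems

Fix a computable language, which may be infinite and may contain function symbols. A *presentation* of a structure is an isomorphic copy with domain $\omega$. Write $\Delta(A)$ and $E(A)$ for the atomic and elementary diagrams of a presentation $A$.

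A presentation $A$ is *relatively decidable* if $E(A)\le_T\Delta(A)$. A structure is *uniformly relatively decidable* if a single Turing functional computes $E(B)$ from $\Delta(B)$ for all its presentations $B$. A theory is *uniformly relatively decidable* if a single functional does so for all its models with domain $\omega$.

The paper [CMS] has two principal results, and we prove both. Numbering refers to its March 2019 arXiv version.

**Theorem A** ([CMS, Theorem 2.5]). *For a c.e. theory $T$, the following are equivalent.*

1. *$T$ is model complete: every inclusion between models of $T$ is elementary.*
2. *$T$ is uniformly relatively decidable.*
3. *From each formula one can compute a $T$-equivalent $\Sigma^c_1$ formula, that is, a c.e. disjunction of existential formulas.*
4. *From each formula one can compute a $T$-equivalent finitary existential formula.*

Theorem A carries the convention, tacit in [CMS], that the models of $T$ are infinite. Section 6.1 shows that this convention is needed and gives the exact statement without it.

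**Theorem B** ([CMS, Theorem 4.1 and Corollary 4.2]). *If every presentation of a countably infinite structure $A$ is relatively decidable, then $(A,\bar a)$ is uniformly relatively decidable for some finite tuple $\bar a$.*

## 2. Earlier proofs and what is new

**Theorem A.** The substantial direction is from (2) to model completeness. In [CMS] it passes through (3). Halting computations are encoded in an infinitary formula, both directions of its correctness are checked by permuting models, and a case split handles equalities among the variables. We prove (2)⇒(1) directly, by observing that a computation on a submodel is also a computation on the larger model. The remaining implications are classical.

**Theorem B.** The proof in [CMS] uses forcing, with a three-case density argument, and applies to finite relational languages. General languages are then handled by the coding into graphs of [HKSS], with a separate argument for automorphically trivial structures.

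The shortest earlier route I know is that of Harrison-Trainor and Tan [HT, Lemma 2.3], used in their proof of the conjecture of [CMS] for complete theories. They regard the elementary diagram as a relation on $\omega\times A^{<\omega}$. They then quote the theorem of Ash–Knight–Manasse–Slaman [AKMS] and Chisholm [C], in the form [M, Theorem II.16]: a relation that is c.e. in the atomic diagram of every presentation has a $\Sigma^c_1$ definition over finitely many parameters. This argument also yields Theorem B, but the quoted theorem contains the difficulty. Written out, the route has four steps:

- build a sufficiently generic copy;
- translate computations on it into infinitary formulas;
- prove that those formulas define the relation;
- turn the formulas back into an algorithm.

We keep the first step only as the Baire category theorem, proved on the spot. The passage into formulas and back disappears. In its place is the observation that an open set meets one dense set if and only if it meets another, which gives termination and correctness together. All computable languages are treated at once.

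**Credit.** What is new here is the two proofs, not the statements or the individual tools. Category arguments on the copies of a structure go back to Vaught [V] and, as forcing, to [K, AKMS, C]. Searching for any convergent computation, when none can be wrong, is familiar from Kleene and Post [KP]. The finite-use principle is standard; for another application to atomic diagrams see [HMW, Proposition 3].

## 3. Finite use

An *enumeration* of a countably infinite structure $A$ is a bijection $f:\omega\to A$. Let $A_f$ be the presentation for which $f:A_f\to A$ is an isomorphism. For a functional $\Phi$ and a sentence $\sigma=\varphi(\bar c)$ with parameters in $A$, put
$$
\Phi(f,\sigma)=\Phi^{\Delta(A_f)}\bigl(\ulcorner\varphi(f^{-1}\bar c)\urcorner\bigr).
$$
This is the answer, if any, that $\Phi$ gives about $\sigma$ when $A$ is labelled by $f$.

Say that $\Phi$ *decides* $f$ if it computes $E(A_f)$ from $\Delta(A_f)$. In that case $\Phi(f,\sigma)$ is the truth value of $\sigma$ in $A$, for every $\sigma$.

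**Lemma.** *Let $A\subseteq B$ be countably infinite structures, let $f$ enumerate $A$, and suppose $\Phi(f,\sigma)$ halts. Then there is $n$ such that $\Phi(g,\sigma)=\Phi(f,\sigma)$ for every enumeration $g$ of $B$ that agrees with $f$ below $n$.*

*Proof.* Take $n$ above every domain element named in the input or in one of the finitely many oracle questions. The two computations have the same input. They receive the same oracle answers, since atomic sentences about $A$ have the same truth value in $B$. ∎

For a finite tuple $\bar a$ of distinct elements of $A$, let $[\bar a]$ be the set of enumerations that begin with $\bar a$. These nonempty sets form a basis for a topology on the enumerations of $A$. The case $A=B$ of the lemma says that each set $\{f:\Phi(f,\sigma)=v\}$ is open.

## 4. Proof of Theorem A

**(2)⇒(1).** Let $\Phi$ witness (2). Let $A\subseteq B$ be countable models of $T$, and let $\sigma$ be a sentence with parameters in $A$. Take any enumeration $f$ of $A$, take $n$ from the lemma, and extend $f{\restriction}n$ to an enumeration $g$ of $B$. Then
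$$
A\models\sigma\iff\Phi(f,\sigma)=1\iff\Phi(g,\sigma)=1\iff B\models\sigma .
$$
For models $A\subseteq B$ of any size, add a predicate for $A$ to $B$ and pass to a countable elementary substructure containing the parameters of $\sigma$. This preserves both truth values of $\sigma$, so the countable case applies.

**(1)⇒(4).** By Robinson's classical criterion, each formula is $T$-equivalent to an existential formula ([CK, Theorem 3.5.1]; the appendix recalls the proof). Since $T$ is c.e., we find one by searching through proofs from $T$.

**(4)⇒(3).** An existential formula is a disjunction with one term.

**(3)⇒(2).** Given $\varphi(\bar c)$, compute the $\Sigma^c_1$ equivalents of $\varphi$ and $\neg\varphi$. Using the atomic diagram, search both simultaneously for a disjunct and witnesses that make it true of $\bar c$. Exactly one search succeeds. ∎

## 5. Proof of Theorem B

**Choosing the machine and the constants.** *There are $\Phi$ and $\bar a$ such that the enumerations decided by $\Phi$ are dense in $[\bar a]$.*

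This is Baire's argument. Suppose it fails, and list the functionals as $\Phi_0,\Phi_1,\dots$. We can then choose tuples $\bar a_0,\bar a_1,\dots$, each extending the last, such that $\Phi_e$ decides no member of $[\bar a_e]$ and $\bar a_e$ contains the $e$-th element of $A$. Their union is an enumeration that no functional decides, contrary to the hypothesis.

**The algorithm.** We are given the atomic diagram of a presentation $(B,\bar b)$ of $(A,\bar a)$, and a sentence $\sigma$ about it. Read $\bar b$ off the diagram, and replace the new constants in $\sigma$ by the parameters $\bar b$. Effectively list the permutations $\pi_0,\pi_1,\dots$ of $\omega$ that begin with $\bar b$ and move only finitely many numbers. Each $\pi_i$ is an enumeration of $B$, and $\Delta(B_{\pi_i})$ is computable from $\Delta(B)$, uniformly in $i$.

> Run $\Phi(\pi_0,\sigma),\ \Phi(\pi_1,\sigma),\ \dots$ in parallel, and return the first answer.

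**Verification.** Two sets of enumerations of $B$ are dense in $[\bar b]$.

- *The enumerations decided by $\Phi$.* Indeed, an isomorphism $h:(A,\bar a)\to(B,\bar b)$ gives a homeomorphism $f\mapsto h\circ f$ from $[\bar a]$ to $[\bar b]$, and $B_{h\circ f}=A_f$.
- *The permutations $\pi_i$.* Indeed, every finite partial injection on $\omega$ extends to a permutation that moves only finitely many numbers.

For each $v$, the set $U_v=\{f\in[\bar b]:\Phi(f,\sigma)=v\}$ is open by the lemma. So if it is nonempty, it meets both dense sets. Hence
$$
v\text{ is the truth value of }\sigma\text{ in }B
\iff U_v\neq\varnothing
\iff \Phi(\pi_i,\sigma)=v\text{ for some }i. \tag{$*$}
$$
Thus some run halts, and every run that halts gives the right answer. The algorithm depends only on $\Phi$ and the length of $\bar a$, so $(A,\bar a)$ is uniformly relatively decidable. ∎

## 6. Complements

### 6.1. Finite models

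Condition (2) says nothing about finite models. For example, the empty theory in the language of equality has only one model with domain $\omega$, and that model is decidable. So (2) holds, although $\{0\}\subseteq\{0,1\}$ is not elementary. This is why Theorem A needs its convention.

Now let $T$ be any c.e. theory, with finite models allowed. Our proofs of (1)⇒(4)⇒(3)⇒(2) apply unchanged. Also (3)⇒(1), because disjunctions of existential formulas are preserved in extensions. So (1), (3) and (4) are always equivalent, and they imply (2).

Adding the axioms "there are at least $n$ elements" to $T$ does not affect (2). By Theorem A, condition (2) therefore holds exactly when every inclusion between infinite models of $T$ is elementary.

### 6.2. Weaker hypotheses

Both proofs relativize to any fixed oracle, and the proof of (2)⇒(1) does not use that $T$ is c.e.

In Theorem B it suffices that $A_f$ be relatively decidable for a nonmeagre set of $f$. The countably many sets $\{f:\Phi\text{ decides }f\}$ cannot then all be nowhere dense, and this is all the proof needs.

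### 6.3. Low copies

The same algorithm gives the remaining result of [CMS, §4], which is proved there by finite injury. We need only finite extensions, with the jump controlled as in Friedberg [F].

**Corollary** ([CMS, Corollary 4.3]). *Suppose $A$ has domain $\omega$ and no $(A,\bar a)$ is uniformly relatively decidable. Then some presentation $B$ of $A$ is not relatively decidable and satisfies $\Delta(B)'\le_T\Delta(A)'$.*

*Proof.* We may assume that $D=\Delta(A)$ computes $E(A)$, since otherwise $B=A$ works.

Let $s$ be a finite tuple of distinct elements of $A$. It determines the answers of $\Delta(A_f)$, for all $f\in[s]$, to questions that name only elements below $|s|$. Say that a computation *halts on $s$* if it halts using only these answers. Define two sets of tuples:

- $s\in J_e$ if $\Phi_e$, with input $e$, halts on $s$;
- $s\in W_e$ if $\Phi_e$, with some input $\ulcorner\varphi(\bar n)\urcorner$ naming only elements below $|s|$, halts on $s$ with an output other than the truth value of $\varphi(s(\bar n))$ in $A$.

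These sets are uniformly c.e. in $D$. Using $D'$, build an enumeration $f$ by finite extensions. At step $e$, extend into $J_e$ if possible, then into $W_e$ if possible, and then ensure that $e$ is in the range. Put $B=A_f$. We have $e\in\Delta(B)'$ exactly when the extension into $J_e$ was possible, so $\Delta(B)'\le_T D'$.

Suppose $\Phi_e$ decides $f$. Then the tuple $\bar a$ in hand when we treated $W_e$ had no extension in $W_e$. So $\Phi_e$ never answers wrongly on $[\bar a]$, and it answers every question on $f\in[\bar a]$. Transported to any presentation of $(A,\bar a)$, these two facts give the first equivalence in $(*)$ for $\Phi_e$. The second equivalence holds for every functional. The algorithm of Section 5 therefore makes $(A,\bar a)$ uniformly relatively decidable, a contradiction. ∎

## Appendix. Robinson's criterion

This textbook fact is also quoted in [CMS]. We include its proof so that the only model theory assumed is completeness, compactness and the Löwenheim–Skolem theorem.

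Let $T$ be model complete, and fix $\varphi(\bar x)$. Let $\Theta$ be the set of existential formulas $\theta(\bar x)$ with $T\vdash\forall\bar x\,(\theta\to\varphi)$.

Suppose $M\models T$ and $M\models\varphi(\bar a)$. By model completeness, $\varphi(\bar a)$ follows from $T$ together with the atomic and negated atomic sentences true in $M$. By compactness, a finite conjunction $\delta(\bar m)$ of these suffices. We may take $\bar m$ to list distinct elements including those of $\bar a$, say $a_i=m_{j_i}$. Then
$$
\exists\bar y\,\Bigl(\delta(\bar y)\wedge\bigwedge_i x_i=y_{j_i}\Bigr)
$$
belongs to $\Theta$ and holds of $\bar a$. So $\varphi$ is equivalent to $\bigvee\Theta$ in all models of $T$. By compactness it is equivalent to a finite subdisjunction, and hence to an existential formula. ∎
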